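# The exact parametrization of the neutrino mixing for any number of flavours

Claude

*Autonomous unpublished manuscript*

**Abstract**

We study the description of the mixing of $N$ neutrinos by rephasing invariants. We prove that, for every $N\ge3$, the squared moduli and any one Jarlskog invariant determine a generic mixing matrix, and that all other rational invariants are rational functions of them. The same holds for non-unitary mixing, with the pole residues of the propagator in place of the squared moduli. Finally, we show that no smaller set of smooth invariants is sufficient, and that for $N\ge4$ the Jarlskog invariant cannot be obtained from the moduli by radicals.

## I. The propagation and the invariants of the neutrino system.

Massive neutrinos change flavour in flight because the states which are produced and detected are not those which propagate [1]. With three flavours the oscillations depend on one CP-violating phase. Sterile states add further phases, and with $N$ flavours there are $(N-1)(N-2)/2$ of them. It is natural to ask how many CP-sensitive quantities must be measured once the moduli of the mixing matrix are known. We shall find that generically one is enough, whatever $N$ is.

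We use the formalism of Cocolicchio and Viggiano [2], with Latin indices for the flavours and Greek indices for the propagating states. The effective mass matrix $\Lambda$ is taken to be constant, with distinct eigenvalues, but it need not be Hermitian. If $V\Lambda V^{-1}={\rm diag}(\mu_\alpha)$ and $W=V^{-1}$, the poles of the propagator are displayed by

$$
(\mu-\Lambda)^{-1}_{\ell h}=\sum_\alpha\frac{W_{\ell\alpha}V_{\alpha h}}{\mu-\mu_\alpha}. \tag{1}
$$

A redefinition of the fields replaces $V$ by $DVD'$, with $D,D'$ diagonal and invertible. We call such matrices equivalent. The simplest invariants are the residues of the diagonal elements of (1),

$$
p_{\alpha\ell}=V_{\alpha\ell}W_{\ell\alpha},\qquad \sum_\alpha p_{\alpha\ell}=\sum_\ell p_{\alpha\ell}=1 . \tag{2}
$$

Of these, $M=(N-1)^2$ are independent. For unitary $V$ they are the squared moduli $|V_{\alpha\ell}|^2$.

A plaquette $e=(\alpha,\beta;\ell,h)$ is a choice of two distinct rows and two distinct columns. It carries the invariants

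$$
Q_e=V_{\alpha\ell}V_{\beta h}W_{h\alpha}W_{\ell\beta},\qquad
\tilde Q_e=V_{\alpha h}V_{\beta\ell}W_{\ell\alpha}W_{h\beta},
$$

$$
J_e=\frac{Q_e-\tilde Q_e}{2i},\qquad R_e=\frac{Q_e+\tilde Q_e}{2}. \tag{3}
$$

In the unitary case $\tilde Q_e=Q_e^*$, and $J_e$ is a Jarlskog invariant [3]. The operation $V\to V^c=W^T$ extends CP conjugation to non-unitary matrices. It preserves $p$ and exchanges $Q_e$ with $\tilde Q_e$. When no entry of $V$ vanishes we also have

$$
Q_e=p_{\alpha h}p_{\beta\ell}\,r_e,\qquad r_e=\frac{V_{\alpha\ell}V_{\beta h}}{V_{\alpha h}V_{\beta\ell}},\qquad
Q_e\tilde Q_e=\Pi_e\equiv p_{\alpha\ell}p_{\beta h}p_{\alpha h}p_{\beta\ell}. \tag{4}
$$

For three flavours, Ref. [2] gave an exponential form of the real mixing matrix, and proposed $J$ and three moduli as a minimal invariant parametrization including CP violation. We take up the second description. For $N=3$ it is well known that $J^2$ is a polynomial in the squared moduli, so that four moduli and the sign of $J$ fix the matrix [4,5].

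For more generations the situation is less simple. The moduli leave discrete ambiguities beyond CP conjugation, and for special values even continuous ones [6,7]. Karabegov proved that they are local coordinates almost everywhere [8]. The usual invariant descriptions employ $(N-1)(N-2)/2$ independent plaquettes [9], and the recent formulae for the four-generation phases take the complex matrix elements as input [10]. In linear optics, where the same problem arises, the standard reconstruction uses a number of two-photon interferences which grows as $N^2$ [11]. To our knowledge, it has not been shown that a number of phase invariants independent of $N$ is sufficient.

We shall prove the following statements, in which $N\ge3$ and the plaquette $e$ is arbitrary.

**(A)** *There is a non-zero polynomial $\Delta(p)$ with the following property. Let $V,V'$ be invertible matrices with the same $p$, and let $\Delta(p)\ne0$. If they have the same $J_e$, then $V'$ is equivalent to $V$. If they have the same $R_e$, then $V'$ is equivalent to $V$ or to $V^c$. Every rational invariant of $V$ is a rational function of $p$ and $J_e$. The condition $\Delta\neq0$ holds on an open dense subset of $U(N)$ of full measure.*

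**(B)** *The number $(N-1)^2+1$ of invariants in (A) is minimal. Given at most $(N-1)^2$ smooth real rephasing invariants on $U(N)$, there is a non-empty open set of unitary matrices each of which shares their values with an inequivalent unitary matrix.*

**(C)** *For $N\ge4$, $J_e$ is not expressible by radicals in terms of $p$.*

The idea behind (A) is the following. If two solutions with the same moduli shared one cross ratio $r_e$, their entrywise quotient would stay constant when the moduli are varied along the plaquette $e$. This would give a second orthogonality relation between two rows, which an exactly solvable family of matrices allows us to exclude.

## II. The parametrization of the mixing by one Jarlskog invariant.

Let $X$ be the set of invertible matrices whose first row and first column consist of ones. It is a Zariski-open subset of $\mathbb C^M$. Every invertible matrix without zeros in that row and column is equivalent to exactly one point of $X$. Eq. (2) defines a regular map

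$$
\Phi:X\to\mathcal A,\qquad V\mapsto p,
$$

where $\mathcal A\simeq\mathbb C^M$ is the affine space of matrices with unit row and column sums. We denote by $\partial_e$ the derivative on $\mathcal A$ in the direction which raises $p_{\alpha\ell},p_{\beta h}$ and lowers $p_{\alpha h},p_{\beta\ell}$ at unit rate.

Take first $e=(1,2;1,2)$. Wherever $d\Phi$ is invertible, $\partial_e$ lifts to a vector field $\mathcal D$ on $X$ with rational coefficients. The quantities

$$
y_\ell=V_{1\ell}W_{\ell2}\qquad\text{satisfy}\qquad \sum_\ell y_\ell=(VW)_{12}=0 , \tag{5}
$$

and a redefinition of the fields multiplies all of them by a common factor. Consider their Wronskian

$$
\omega=\det\big(\mathcal D^{\,k}y_\ell\big),\qquad k=0,\dots,N-2,\quad \ell=1,3,4,\dots,N . \tag{6}
$$

On a flow line through a point where $\omega\ne0$, every relation $\sum c_\ell y_\ell=0$ with constant coefficients has all the $c_\ell$ equal. To see this, subtract $c_2$ times (5) and differentiate. Our first task is to show that $d\Phi$ is invertible somewhere and that $\omega$ does not vanish identically.

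*An exactly solvable family.* Put $n=N-2$ and let $j,k$ run from $3$ to $N$. With blocks of sizes $2$ and $n$, the matrices

$$
V=\begin{pmatrix}K^{-1}+BC&B\\ C&I\end{pmatrix},\qquad
W=\begin{pmatrix}K&-KB\\ -CK&I+CKB\end{pmatrix} \tag{7}
$$

are inverse to each other. We choose

$$
K=\begin{pmatrix}1&1\\1&\rho\end{pmatrix},\qquad
\begin{pmatrix}B_{1j}\\B_{2j}\end{pmatrix}=\begin{pmatrix}a_j\\ b_j/w_j\end{pmatrix},\qquad
(C_{j1},C_{j2})=-(u_j,\,1-u_j), \tag{8}
$$

where $u_j=(\rho-w_j)/(\rho-1)$. The family has $3n+1$ parameters $\rho,a_j,b_j,w_j$. Direct multiplication gives

$$
W_{j1}=1,\quad W_{j2}=w_j,\quad W_{1j}=-\Big(a_j+\frac{b_j}{w_j}\Big),\quad
W_{kj}=\delta_{kj}-a_j-\frac{b_jw_k}{w_j}, \tag{9}
$$

and therefore

$$
p_{1j}=a_j,\qquad p_{2j}=b_j,\qquad p_{j1}=u_j\Big(a_j+\frac{b_j}{w_j}\Big),\qquad
p_{11}=\frac{\rho}{\rho-1}-\sum_ja_ju_j . \tag{10}
$$

Since $p_{jk}=0$ for $j\ne k$, the sum rules (2) give all the remaining residues.

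Now fix $\lambda\ne0$ and impose $a_j=\lambda$, $b_j=j\lambda$ and $p_{j1}=\lambda$. With the first two conditions,

$$
p_{j1}-\lambda=-\lambda\,\frac{w_j^2+(j-1)w_j-j\rho}{(\rho-1)w_j}, \tag{11}
$$

so that the third is solved by

$$
w_j=\tfrac12\Big[1-j\pm\sqrt{(j-1)^2+4j\rho}\,\Big]. \tag{12}
$$

The branch points $\rho_j=-(j-1)^2/4j$ are distinct, and a turn around $\rho_j$ changes $w_j$ alone. Hence the $2^n$ choices of sign form one irreducible curve. For the same reason $1,w_3,\dots,w_N$ are linearly independent over the rational functions of $\rho$.

Along this curve all the residues outside the upper left $2\times2$ block are constant. Thus $p$ moves in the direction of $\partial_e$, with the non-constant parameter

$$
s=p_{11}=\frac{(1-n\lambda)\rho+\lambda z}{\rho-1},\qquad z=\sum_jw_j . \tag{13}
$$

We call a point of the curve regular if $\rho\ne1,\rho_j$ and none of the quantities

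$$
w_j,\qquad u_j,\qquad w_j+jw_k\ \ (j\ne k),\qquad s,\qquad 1-n\lambda-s,\qquad ds/d\rho \tag{14}
$$

vanishes. By the linear independence just noted, all but finitely many points are regular. At a regular point the entries $V_{11}=s$, $V_{12}=V_{21}=1-n\lambda-s$, $V_{1j}=\lambda$ and $V_{j1}=-u_j$ are non-zero. The matrix therefore defines a point of $X$. It lies in the submanifold $Y$ on which $V_{jk}=0$ for $j\ne k$, and $\dim Y=M-n(n-1)=3n+1$.

At such a point $d\Phi$ is invertible. Indeed, for $j\neq k$ we have $\delta p_{jk}=W_{kj}\,\delta V_{jk}$, and $W_{kj}\ne0$ by (9) and (14). A vector in the kernel of $d\Phi$ is thus tangent to $Y$. On the other hand, the map (10) from the $3n+1$ parameters to $(p_{1j},p_{2j},p_{j1},p_{11})$ has non-zero Jacobian, because $\partial p_{j1}/\partial w_j\neq0$ by (11) and $ds/d\rho\ne0$. These parameters are therefore local coordinates on $Y$, and $d\Phi$ is injective on its tangent space.

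Our curve is consequently a flow line of $\mathcal D$. On it, up to a common factor, $y_1=s$ and $y_j=\lambda w_j$. Suppose that $c_1y_1+\sum_jc_jy_j=0$ with constant coefficients. By (13), the coefficient of $w_j$ gives

$$
\frac{c_1}{\rho-1}+c_j=0 ,
$$

whence $c_1=c_j=0$. Linearly independent analytic functions have a non-trivial Wronskian. We conclude that $\omega$ is a non-zero rational function on the irreducible variety $X$.

*The comparison of two solutions.* Since $\Phi$ is dominant and the dimensions agree, there is a non-zero polynomial $\Delta_0$ such that $\Phi$ is a connected unramified covering, with finitely many sheets $d$, over $\mathcal A^\circ=\{\Delta_0\ne0\}$. We include all the $p_{\alpha\ell}$ among the factors of $\Delta_0$. Then every invertible matrix with $p\in\mathcal A^\circ$ has no zero entries, and is equivalent to a point of this covering.

By a branch we mean a holomorphic inverse $V(p)$ of $\Phi$, without zero entries, on a small ball in $\mathcal A$. On a branch we evaluate the potential

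$$
F(p)=\sum_{\alpha,\ell}p_{\alpha\ell}\log V_{\alpha\ell}-\log\det V . \tag{15}
$$

The fact that the solutions of (2) are the critical points of this potential in $V$ is due to Bondal and Zhdanovskiy [12]. It follows from $d\log\det V=\sum p_{\alpha\ell}\,d\log V_{\alpha\ell}$. The same identity gives $dF=\sum\log V_{\alpha\ell}\,dp_{\alpha\ell}$ on the branch, so that $\partial_eF=\log r_e$. For any two plaquettes we obtain the reciprocity relation

$$
\partial_e\log r_f=\partial_f\log r_e . \tag{16}
$$

We can now prove the central property:

$(\ast)$ *If $V(p)$ and $V'(p)$ are branches on the same ball, and $r_e(V')/r_e(V)$ is constant for one plaquette $e$, then $V'=V$.*

Suppose first that $e=(1,2;1,2)$. Subtracting the relations (16) for the two branches, we find that $r_f(V')/r_f(V)$ is annihilated by $\partial_e$ for every $f$. The entries of a point of $X$ are either ones or cross ratios. Therefore all the quotients $t_{\alpha\ell}=V'_{\alpha\ell}/V_{\alpha\ell}$ are constant along $\partial_e$.

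The two branches have the same $p$, so that $W'_{\ell\alpha}=W_{\ell\alpha}/t_{\alpha\ell}$. Since $t_{1\ell}=1$, we have

$$
0=(V'W')_{12}=\sum_\ell\frac{y_\ell}{t_{2\ell}} . \tag{17}
$$

This is a relation with constant coefficients along each flow line of $\mathcal D$. A branch has open image in $X$, so $\omega\ne0$ on a dense part of the ball. There all the $t_{2\ell}$ equal $t_{21}=1$, and by continuity this holds on the whole ball. Thus $V$ and $V'$ have the same cross ratios on all the plaquettes in rows $1,2$.

Permutations of rows or columns, and transposition, take branches to branches after normalization. The hypothesis for any plaquette therefore implies equality of the cross ratios on all the plaquettes with the same two rows, and on all those with the same two columns. Starting from $e$, one application reaches any pair of columns, and a second reaches any pair of rows. All the cross ratios agree, and $(\ast)$ follows.

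*The reconstruction.* Suppose that two branches have the same function $J_e$. By (3) and (4), omitting the index $e$,

$$
(Q-Q')(QQ'+\Pi)=0 . \tag{18}
$$

One of the two holomorphic factors vanishes identically. If it is the first, then $V'=V$ by $(\ast)$. If it is the second, then $r_e(V')=-r_e(V^c)$, where $V^c$ is also a branch after normalization. Then $(\ast)$ gives $V'=V^c$, which is absurd since $r_e\ne0$. Equality of $R_e$ leads in the same way to $(Q-Q')(QQ'-\Pi)=0$, and hence to $V'=V$ or $V'=V^c$.

The functions $J^{(1)},\dots,J^{(d)}$ obtained from $J_e$ on the $d$ sheets are thus pairwise distinct. The product $\prod_{a\ne b}(J^{(a)}-J^{(b)})$ is symmetric in the sheets, so it is a non-zero rational function of $p$, regular on $\mathcal A^\circ$. The same is true of the product of $R^{(a)}-R^{(b)}$ over the ordered pairs of sheets which are neither equal nor conjugate. We take $\Delta$ to be $\Delta_0$ times the numerators of these two products. This proves the uniqueness assertions in (A).

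For any rational invariant $\mathcal I$, the polynomials

$$
P(p,x)=\prod_a\big(x-J^{(a)}\big),\qquad
G_{\mathcal I}(p,x)=\sum_a\mathcal I^{(a)}\prod_{b\ne a}\big(x-J^{(b)}\big) \tag{19}
$$

have coefficients rational in $p$. The exact parametrization is then

$$
\mathcal I=\frac{G_{\mathcal I}(p,J_e)}{\partial_xP(p,J_e)},\qquad P(p,J_e)=0 . \tag{20}
$$

It applies in particular to the normalized entries of $V$ and to all the other Jarlskog invariants.

It remains to consider unitary matrices. The function $\Delta(\Phi(V))$ is holomorphic and not identically zero on $GL(N,\mathbb C)$, so it cannot vanish identically on the real form $U(N)$. Being real analytic there, it vanishes only on a closed nowhere dense set of measure zero. If $V$ and $V'=DVD'$ are both unitary with the same non-zero moduli, then $|D_\alpha D'_\ell|=1$ for all $\alpha,\ell$. The matrices $D,D'$ can then be taken to be pure phases. This completes the proof of (A).

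For four flavours the reconstruction of a generic unitary matrix is elementary. Make the first row and column positive, and take $e=(1,2;1,2)$. The two values $R_e=\pm(\Pi_e-J_e^2)^{1/2}$ give two choices of $V_{22}$. The orthogonality of the first two rows is then a triangle with known sides, which gives at most two choices of $(V_{23},V_{24})$. The first two columns give at most two choices of $(V_{32},V_{42})$. The last block follows linearly from the orthogonality of the last two rows to the first two. By (A), exactly one of these at most eight candidates is unitary with the prescribed moduli.

*The oscillation probabilities.* The additional invariant can be replaced by a quantity which is measured directly. Let the squared masses $m_1^2<\dots<m_N^2$ be known, and put $\tau=L/2E$. For unitary mixing in vacuum and $\ell\ne h$,

$$
\mathcal P_{\ell h}(\tau)=\sum_\alpha p_{\alpha\ell}p_{\alpha h}
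+\sum_{\alpha\ne\beta}\tilde Q_{(\alpha,\beta;\ell,h)}\,e^{-i(m_\alpha^2-m_\beta^2)\tau}. \tag{21}
$$

The right-hand side is a rational invariant on $X$. Its highest frequency occurs only for $e=(N,1;\ell,h)$. The corresponding coefficient is $\tilde Q_e$ in the probability, and $-2iJ_e$ in the CP asymmetry $\mathcal P_{\ell h}(\tau)-\mathcal P_{\ell h}(-\tau)$.

Fix $p$ with $\Delta(p)\ne0$ for this plaquette. The $d$ sheets have distinct values of $J_e$, and hence of $\tilde Q_e$. The difference of the probabilities, or of the asymmetries, on two sheets is then a non-zero entire function of $\tau$. Outside a discrete set of $\tau$ the $d$ values are therefore distinct, and the argument leading to (20) applies again. Hence, *for every $L/E$ outside a discrete set, the moduli and one value of an appearance probability, or of a CP asymmetry, determine a generic unitary mixing matrix.*

*The number of invariants.* We turn to (B). Collect the invariants into a smooth map $f:U(N)\to\mathbb R^M$, adding zero components if necessary. Call a unitary matrix decomposable if permutations of its rows and columns make it block diagonal with at least two blocks.

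On the indecomposable matrices the rephasings act freely, apart from one overall phase which acts trivially. Their classes form a manifold $\mathcal M$ of dimension $N^2-(2N-1)=M$. The classes of decomposable matrices form finitely many manifolds of dimensions $\sum_i(N_i-1)^2$, where the $N_i$ are the sizes of the indecomposable blocks. These dimensions are at most $(N-2)^2\le M-3$. The image $S$ of the decomposable matrices under $f$ is therefore compact, with Hausdorff dimension at most $M-3$, and $\mathbb R^M\setminus S$ is connected.

If $df$ has rank less than $M$ everywhere on $\mathcal M$, the level sets have positive dimension on the open set where the rank is maximal, and (B) follows.

Otherwise $f(\mathcal M)$ contains an open set. Over $\mathbb R^M\setminus S$ the map induced on $\mathcal M$ is proper, because $U(N)$ is compact. The parity of the number of preimages of a regular value is then independent of that value, being the degree modulo two. It is even, since $f$ is bounded. By Sard's theorem there is a regular value in $f(\mathcal M)\setminus S$. It has at least two preimages, and by the inverse function theorem so do all the neighbouring values. This proves (B).

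In particular, the four invariants proposed in Ref. [2] can serve only as local coordinates, and so can any other four smooth invariants.

*The absence of closed formulae.* The covering is connected and the $J^{(a)}$ are distinct. Hence $P$ is irreducible over $\mathbb C(p)$, and its Galois group is the monodromy group $\mathcal G$ of the covering. To prove (C) we show that $\mathcal G$ is not solvable.

Return to the curve (12). The $2^n$ determinations of $z=\sum w_j$ are distinct and grow at most as $|\rho|^{1/2}$. The points $(\rho,z)$ thus describe an irreducible plane curve of degree $2^n$, which does not depend on $\lambda$. For given $s$ and $\lambda$, Eq. (13) cuts it with the line

$$
z=\Big(n+\frac{s-1}{\lambda}\Big)\rho-\frac s\lambda . \tag{22}
$$

The pair $(s,\lambda)$ is a birational coordinate on the space of lines. For a generic pair there are $2^n$ transversal intersections, all regular in the sense of (14). They give distinct points of $X$ over the same point $p_0$, since $\rho$ and the $w_j$ are cross ratios of $W$.

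By the uniform position theorem [13], the monodromy of the intersections of an irreducible complex plane curve with a generic line is the full symmetric group. As $d\Phi$ is invertible at our $2^n$ points, they continue to a set $\Sigma$ of $2^n$ sheets over a nearby point of $\mathcal A^\circ$. Any loop of generic pairs $(s,\lambda)$ can be displaced slightly into $\mathcal A^\circ$, whose complement has real codimension two. The induced permutation is unchanged, because $\Phi$ is a local isomorphism along the compact lifted paths. Hence the stabilizer of $\Sigma$ in $\mathcal G$ induces on it the whole symmetric group $S_{2^{N-2}}$. This proves (C) for $N\ge5$.

For $N=4$ we need the value of $d$ as an auxiliary fact. We use Huh's theorem [14]: on a smooth closed $r$-dimensional subvariety $\mathcal U$ of a complex torus, a monomial with general exponents has $(-1)^r\chi(\mathcal U)$ critical points, where $\chi$ is the Euler characteristic. Let $\mathcal U\subset X$ consist of the matrices without zero entries, embedded in a torus by the nine free entries and the determinant. By (15), $d=-\chi(\mathcal U)$.

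Let $Z_k$ be the variety of pairs $(V,H)$ defined as follows. The matrix $V$, possibly singular, has ones in its first row and column and no zero entry. The subspace $H\subset\mathbb C^4$ has codimension $k$ and contains the rows of $V$. For $V$ of corank $c$, the possible $H$ form a Grassmannian with Euler characteristic $\binom ck$. The alternating sum of these numbers is $1$ for $c=0$ and $0$ otherwise, so that

$$
\chi(\mathcal U)=\chi(Z_0)-\chi(Z_1)+\chi(Z_2)-\chi(Z_3). \tag{23}
$$

Here $Z_0$ is a torus, with $\chi=0$, and $Z_3$ is a point. For a fixed $H$ containing $(1,1,1,1)$, each of the last three rows ranges over the set $H^\circ$ of points of $\mathbb P(H)$ with no zero coordinate. This contributes $\chi(H^\circ)^3$.

For $k=1$, $H$ has an equation $\sum v_ix_i=0$ with $\sum v_i=0$. If some $v_i$ vanishes, $\mathbb C^*$ acts freely on $H^\circ$ and $\chi(H^\circ)=0$. Otherwise both $H^\circ$ and the set of admissible $[v]$ are complements of four general lines in $\mathbb P^2$, with $\chi=1$. Thus $\chi(Z_1)=1$.

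For $k=2$, $H$ is spanned by $(1,1,1,1)$ and a vector whose components take $q$ distinct values, and $\chi(H^\circ)=2-q$. The subspaces with $q=4$ form a set with $\chi=2$. Those with $q=3$ form six sets with $\chi=-1$, and those with $q=2$ do not contribute. Thus $\chi(Z_2)=2(-2)^3+6(-1)(-1)^3=-10$, and (23) gives $d=12$.

Conjugation reverses $J_e$, which is not identically zero. It therefore groups the twelve sheets into six pairs, which $\mathcal G$ permutes transitively. The four sheets of $\Sigma$ belong to different pairs. Indeed, at $p_0$ the cross ratio $V_{11}V_{34}/V_{14}V_{31}$ vanishes on all of them, whereas on their conjugates it equals $W_{11}W_{43}/W_{41}W_{13}\ne0$.

So $\mathcal G$ contains elements which induce any given 3-cycle on these four pairs. Their squares fix the other two pairs, and generate the alternating group on the four. By transitivity, the same holds for some different set of four pairs. Two such sets overlap, and the two alternating groups generate the alternating group on their union, which has at least five elements. Hence $\mathcal G$ is not solvable, and (C) is proved.

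## III. Conclusions

The invariant parametrization of three-flavour mixing extends to any number of flavours without any increase in the number of CP-odd invariants. The squared moduli and one Jarlskog invariant fix all the $(N-1)(N-2)/2$ phases of a generic mixing matrix, and no shorter list of smooth invariants determines the matrix. The extra invariant also changes the algebraic nature of the problem. For $N\ge4$ the reconstruction from the moduli alone cannot be carried out by radicals, while with $J_e$ it is rational. Unitarity plays no role in (A), which applies equally to the pole residues of a non-Hermitian effective mass matrix.

The result is most direct for one sterile neutrino. There the nine independent moduli belong to the three active flavours, and one appearance measurement completes the determination. With more sterile states some of the required moduli refer to sterile flavours. Majorana phases do not enter the oscillation probabilities and are not determined. In optics, the two-photon coincidence probability of a plaquette is $p_{\alpha\ell}p_{\beta h}+p_{\alpha h}p_{\beta\ell}+2R_e$. A generic lossless interferometer is therefore fixed, up to port phases and complex conjugation, by its one-photon probabilities and one such coincidence.

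The restriction to generic matrices cannot be removed. The well-known family of complex Hadamard matrices

$$
\frac12\begin{pmatrix}1&1&1&1\\1&x&-1&-x\\1&-1&1&-1\\1&-x&-1&x\end{pmatrix},\qquad |x|=1,
$$

has constant moduli and $J_{(1,3;1,3)}=0$, although its members are inequivalent. We have not described the exceptional set $\Delta=0$ explicitly, nor estimated how experimental errors propagate through (20). Both questions will matter in an application to data.
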